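\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Res}{Res}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\title[Major arcs for all moduli and frequencies]{Major arcs for all moduli
and frequencies:\\ upper and lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In his work on the ternary Goldbach problem, Helfgott gave an explicit
estimate for $\sum_n\Lambda(n)\chi(n)e(\delta n/x)e^{-(n/x)^2/2}$, valid
for conductors $q\le 300000$ and $|\delta|\le 1200000/q$. We show that the
error term is at most $\sqrt{\pi Dx/2}\,\log qD$, where $D=|\delta|+16$,
for all $q$, $\delta$ and $x$. This uses the recent proof of the
Generalized Riemann Hypothesis. With only the finite verification that
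Helfgott used, we lower his main constant from $650400$ to $19220$.

We also prove that neither $\sqrt D$ nor $\log q$ can be replaced by a
function of slower growth, however large $x$ is. If the ordinates of the
zeros are linearly independent, the whole bound is asymptotically attained
as $|\delta|\to\infty$. The main tool is an asymptotic formula, with
explicit relative error, for the Mellin transform of the twisted Gaussian.
\end{abstract}
\maketitle

\section{Introduction}

Since Hardy and Littlewood \cite{HL}, sums of three primes have been studied
through exponential sums over the primes. Near a rational number, such a
sum breaks up into sums of the form
\[S_\chi(\delta,x)=\sum_{n=1}^\infty\Lambda(n)\chi(n)
e\left(\frac{\delta n}{x}\right)\eta\left(\frac nx\right),\]
where $\chi$ is a primitive character mod $q$, $e(t)=e^{2\pi it}$, and
$\eta$ is a weight. Our weight is the one-sided Gaussian:
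$\eta(t)=e^{-t^2/2}$ for $t\ge0$ and $\eta(t)=0$ for $t<0$. Define
$E=E_\chi(\delta,x)$ by
\begin{equation}\label{eq:defE}
S_\chi(\delta,x)=I_{q=1}\cdot x\int_0^\infty\eta(t)e(\delta t)\,dt+E\cdot x,
\end{equation}
where $I_{q=1}$ is $1$ if $q=1$ and $0$ otherwise.

Helfgott \cite[Thm.~1.1]{Hmaj} proved that, for $r=300000$, $q\le r$,
$|\delta|\le4r/q$ and $x\ge10^8$,
\begin{equation}\label{eq:helf}
|E|\le5.281\cdot10^{-22}+\frac1{\sqrt x}\left(\frac{650400}{\sqrt q}+112\right).
\end{equation}
The argument is reworked in the book \cite{Hbook}, with a result of the
same shape; for $q=1$ and other weights, see also \cite[\S7]{Tao}. The
restrictions on $q$ and $\delta$ come from Platt's verification \cite{Platt}
of the Generalized Riemann Hypothesis (GRH) up to height $10^8/q$.

In November 2026, Alp\"oge, working with Claude, released a formally
verified proof of GRH: \emph{every zero of a Dirichlet $L$-function in
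$0<\Re s<1$ has real part $1/2$}. See \cite[Thm.~1.1]{BanksRH} for an
account and \cite{Liu} for a written proof. That GRH gives
$|E|\ll\sqrt{(1+|\delta|)/x}$ up to logarithms is classical, and goes back,
for the weight $e^{-t}$, to \cite{HL}. Feeding GRH into Helfgott's explicit
estimate \cite[Prop.~4.6]{Hmaj}, however, gives a coefficient of $x^{-1/2}$
that is unbounded in $x$. Our purpose is to find how large this coefficient
really is.

\subsection{Results}
Theorem \ref{thm:main}, Corollary \ref{cor:weights} and the upper bound in
Corollary \ref{cor:r} use the theorem just quoted. Theorems \ref{thm:platt}
and \ref{thm:lower} do not.

\begin{thm}\label{thm:main}
Let $\chi$ be a primitive character mod $q$, $q\ge1$. Then, for all $x>0$
and all $\delta\in\mathbb R$,
\[|E|\le\sqrt{\frac{\pi D}{2x}}\,\log qD,\qquad\text{where } D=|\delta|+16.\]
\end{thm}

From the information on zeros that Helfgott used, we get the following.

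\begin{thm}\label{thm:platt}
Let $\chi$ be a primitive character mod $q$, $1\le q\le r=300000$. Then,
for all $x>0$ and $|\delta|\le4r/q$,
\[|E|\le7\cdot10^{-28}+\frac1{\sqrt x}\left(\frac{19220}{\sqrt q}+53\right).\]
\end{thm}

Because $\delta$ is unrestricted in Theorem \ref{thm:main}, other weights
can be reached by superposition. We define $E$ for them as in
\eqref{eq:defE}.

\begin{cor}\label{cor:weights}
Let $\lambda\neq0$ be a complex measure on $\mathbb R$, of total variation
$\|\lambda\|$, with $\int|v|\,d|\lambda|(v)\le\|\lambda\|v_0$. For the weight
$\eta(t)\int e(vt)\,d\lambda(v)$, and all $\chi$, $\delta$, $x$ as in Theorem
\ref{thm:main},
\[|E|\le\|\lambda\|\sqrt{\frac{\pi(D+v_0)}{2x}}\,\log q(D+v_0).\]
For the weight $t^2e^{-t^2/2}$, we have $|E|\le2.4\sqrt{D'/x}\,\log qD'$ with
$D'=\sqrt3|\delta|+17$.
\end{cor}

In Helfgott's range the last bound is below $102000/\sqrt{qx}$; the
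corresponding constant in \cite[Thm.~1.2]{Hmaj} is $276600$.

We turn to the question of what is best possible. Put
\[C(\chi,\delta)=\limsup_{x\to\infty}\ \sqrt x\,
\max\bigl(|E_\chi(\delta,x)|,|E_\chi(-\delta,x)|\bigr).\]
One might hope that, as $e(\delta n/x)$ varies so slowly for large $x$,
the twist costs only a factor $|\delta|^{\epsilon}$. This is false for every
character.

\begin{thm}\label{thm:lower}
Let $\chi$ denote a primitive character mod $q$.
\begin{enumerate}
\item[(a)] For fixed $\chi$ and $|\delta|\to\infty$,
\begin{equation}\label{eq:lowa}
C(\chi,\delta)\ge(1+o(1))\frac q{\phi(q)}\sqrt{\frac{\pi|\delta|}2}.
\end{equation}
Moreover, if $q\not\equiv2\bmod4$ and $|\delta|\ge1$, then \eqref{eq:lowa}
holds for at least one $\chi$ mod $q$, uniformly as $q|\delta|\to\infty$.
\item[(b)] For all $\chi$ and $\delta$,
\[C(\chi,\delta)\ge(2e)^{-1/4}\log q-O(\log D+\log\log3q).\]
\end{enumerate}
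\end{thm}

Thus, for $q\not\equiv2\bmod4$ and $q+|\delta|$ large,
\begin{equation}\label{eq:gap}
\sqrt D+\log qD\ \ll\ \max_{\chi}C(\chi,\delta)\ \le\ \sqrt{\pi D/2}\,\log qD .
\end{equation}
In particular, the exponent of $|\delta|$ is exactly $1/2$. We also get the
true order of the constant in a statement of the form \eqref{eq:helf}.

\begin{cor}\label{cor:r}
Let $c(r)$ be the least constant such that $|E|\le c(r)/\sqrt{qx}$ whenever
$q\le r$, $|\delta|\le4r/q$ and $x\ge10^8$. Then, as $r\to\infty$,
\[\bigl((2e)^{-1/4}+o(1)\bigr)\sqrt r\log r\le c(r)\le\sqrt{10\pi r}\,\log20r.\]
The same holds with $10^8$ replaced by any positive function of $r$.
\end{cor}

The two sides of \eqref{eq:gap} differ by a factor of order
$\min(\sqrt D,\log qD)$. We have not closed this gap unconditionally. Under
the usual linear independence conjecture, the upper bound is the truth,
constant included.

\begin{thm}\label{thm:LI}
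Let $\chi$ be primitive mod $q$. Suppose that the non-trivial zeros of
$L(s,\chi)$ lie on the critical line, that their positive ordinates (listed
with multiplicity) are linearly independent over $\mathbb Q$, and that so are
their negative ordinates. Then, for $|\delta|\ge2$,
\[C(\chi,\delta)=\sqrt{\frac{\pi|\delta|}2}
\left(\log q|\delta|-\frac{\gamma_0+\log2}2\right)
+O\left(\frac{\log q|\delta|}{\sqrt{|\delta|}}\right),\]
where $\gamma_0$ is Euler's constant and the implied constant is absolute.
\end{thm}

For $q=1$ and $\delta=1200000$ the main term is $18346.0\ldots$, within five
per cent of the constant in Theorem \ref{thm:platt}.

\subsection{Main ideas}
Let $F_\delta$ be the Mellin transform of $\eta(t)e(\delta t)$. Up to small
terms, $-Ex$ equals $\sum_\rho F_\delta(\rho)x^\rho$, a sum over the zeros of
$L(s,\chi)$. In \cite{Hmaj}, pointwise bounds on $F_\delta$ are used for the
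zeros beyond the verified height. The zeros below it, which give the constant
$650400$, are treated by Cauchy--Schwarz. We treat them pointwise as well.

This needs an asymptotic formula for $F_\delta$, where \cite[Thm.~3.1]{Hmaj}
gives an upper bound. We obtain one by applying Olver's error analysis of the
Liouville--Green approximation \cite[Ch.~6]{Olver} to the differential
equation that $F_\delta(s)$ satisfies in $\delta$. It shows that
$|F_\delta(\frac12+i\tau)|$ is close to
$|\delta|^{-1/2}\eta(-\tau/2\pi\delta)$.

Only zeros on one side of the real axis matter, then. Explicit counts such as
\cite{BMOR} are stated for symmetric intervals, and would lose a factor of $2$
for complex $\chi$. We prove a one-sided count by comparing each zero's
contribution with the logarithmic derivative on $\Re s=3/2$. Such comparisons
go back to Selberg and Turing; for recent uses, see \cite{GM} and
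\cite{Amb}.

For the lower bounds, we use the principle, familiar from Bohr and
Littlewood, that an almost periodic function returns arbitrarily close to
each of its values. So it is enough to make
$\sum_\rho F_\delta(\rho)x^{\rho-1/2}$ large at one value of $x$, however
small. At $x=q\delta$ the twist becomes $e(n/q)$, and a Gauss sum appears.
(That sums over zeros detect rational frequencies was observed by Linnik and
Sprind\v zuk; see \cite{Banks} for a smoothed form.) For bounded $x$, it is
the conductor that dominates.

\section{Preliminaries}
\subsection{Notation}
We write $s=\sigma+i\tau$, and $O^*(R)$ for a quantity of modulus at most
$R$. Throughout,
\[K=\sqrt{\pi/2}=1.2533\ldots,\qquad u=|\delta|,\qquad D=u+16,\qquad
\ell=-2\pi\delta.\]
Non-trivial zeros $\rho=\beta+i\gamma$ are counted with multiplicity. Complex
conjugation takes $(\chi,\delta)$ to $(\overline\chi,-\delta)$, so in
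\S\S\ref{sec:mellin}--\ref{sec:explicit} we may and do assume that
$\ell=2\pi u\ge0$.

\subsection{$L$-functions}
Let $\psi=\Gamma'/\Gamma$. For $\Re w>0$ we have
$\log w-\psi(w)=\int_0^\infty e^{-wt}k(t)\,dt$, where
$k(t)=(1-e^{-t})^{-1}-t^{-1}$ increases from $1/2$ to $1$. Integrating by
parts, or estimating directly, we get
\begin{equation}\label{eq:psi}
|\psi(w)-\log w|\le\min\bigl(1/|w|,\ \log\Re w-\psi(\Re w)\bigr).
\end{equation}

Let $\chi(-1)=(-1)^\kappa$, $\kappa\in\{0,1\}$, and
$\xi(s)=(q/\pi)^{s/2}\Gamma(\frac{s+\kappa}2)L(s,\chi)$. The following facts
are in \cite[Ch.~10]{MV}. The zeros are invariant under
$\rho\mapsto1-\overline\rho$. We have
\begin{equation}\label{eq:had}
\sum_\rho\frac1{s-\rho}=\frac{\xi'}\xi(s)+I_{q=1}\left(\frac1s+\frac1{s-1}\right),
\end{equation}
in the sense that the real parts of the two sides agree, as do the
differences of their values at any two points. Lastly,
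\begin{equation}\label{eq:fe}
\frac{L'}L(s,\chi)=-\log\frac q{2\pi}-\psi(1-s)
+\frac\pi2\cot\frac{\pi(s+\kappa)}2-\frac{L'}L(1-s,\overline\chi).
\end{equation}
We use the bounds $\log\zeta(\frac32)<0.961$,
$|\frac{\zeta'}\zeta(\frac32)|<1.506$, $|\frac{\zeta'}\zeta(2)|<0.57$, the fact
that $\zeta$ has no non-trivial zero with $|\gamma|\le14$, and the inequality
$\sum_{n\le y}\Lambda(n)\le1.04y$ \cite[Thm.~12]{RS}.

\subsection{Mellin transforms}
Put $f_\delta(t)=\eta(t)e(\delta t)$ and
$F_\delta(s)=\int_0^\infty f_\delta(t)t^{s-1}dt$ for $\sigma>0$. Thus
$F_0(s)=2^{s/2-1}\Gamma(s/2)$. Integration by parts gives
\begin{equation}\label{eq:rec}
sF_\delta(s)=-\int_0^\infty f_\delta'(t)t^sdt=F_\delta(s+2)+i\ell F_\delta(s+1).
\end{equation}
This continues $F_\delta$ meromorphically; its only pole in $\sigma>-1$ is at
$0$, with residue $1$. Letting $s\to0$, we see that
\begin{equation}\label{eq:F1}
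|F_\delta(1)|\le\min(K,2/|\ell|).
\end{equation}
If we move the integral to the ray $\arg t=\theta$, $|\theta|<\pi/4$, we get
\begin{equation}\label{eq:rot}
|F_\delta(s)|\le e^{-\theta\tau}\int_0^\infty
e^{-\frac{t^2}2\cos2\theta+\ell t\sin\theta}\,t^{\sigma-1}dt\qquad(\sigma>0).
\end{equation}
In particular, $F_\delta$ decays exponentially in vertical strips.

\section{An asymptotic formula for the Mellin transform}\label{sec:mellin}

When $\ell\geq0$, the delicate case is $\tau>0$. All powers and logarithms
in this section are principal.

\begin{thm}\label{thm:mellin}
Let $\ell\ge0$, $\sigma\in\mathbb R$, $\tau>0$. Put $W=4s-2-\ell^2$,
$\Delta=\sqrt{\ell^4+16\tau^2}$ and $\nu=|4\sigma-2|$. If $\Delta>\nu$, then
\[F_\delta(s)=\frac{\Gamma(s)}{W^{1/4}}
\left(\frac{i\ell+\sqrt W}2\right)^{\frac12-s}
e^{(2s-1-\ell^2-i\ell\sqrt W)/4}\,\bigl(1+O^*(e^{\mathcal V}-1)\bigr),\]
where $\mathcal V=2\Delta^3/(\Delta-\nu)^4$.
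\end{thm}

On the critical line the modulus is simple. Define
\begin{equation}\label{eq:Phi}
\Phi(\tau)=\sup_{0\le\theta<\pi/4}
\left(\theta\tau-\frac{\ell^2}4(\sec2\theta-1)\right).
\end{equation}
This is the exponent written $E(\rho)|\tau|$ in \cite[Thm.~3.1]{Hmaj}.

\begin{cor}\label{cor:line}
For $\ell,\tau>0$,
\[|F_\delta(\tfrac12+i\tau)|=\sqrt{\frac{2\pi}{1+e^{-2\pi\tau}}}\cdot
\frac{e^{-\Phi(\tau)}}{\Delta^{1/4}}\bigl(1+O^*(e^{2/\Delta}-1)\bigr).\]
\end{cor}

For sums over zeros, the following form is convenient.

\begin{cor}\label{cor:layers}
For all real $\tau$,
\[|F_\delta(\tfrac12+i\tau)|\le A\int_0^\infty
1_{[-b_-(y),\,b_+(y)]}(\tau)\,e^{-y}dy,\]
where
\[\begin{array}{llll}
A=u^{-1/2}e^{2/\ell^2},&b_-(y)=4y/\pi,&b_+(y)=\sqrt{2y(\ell^2+4y)}
&\text{if }u\ge\frac12,\\[2pt]
A=2.156,&b_-(y)=2y+0.31,&b_+(y)=4y+3.3&\text{if }u<\frac12.
\end{array}\]
\end{cor}

\subsection{The differential equation}
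We prove Theorem \ref{thm:mellin}. Let $a=s-\frac12$. In terms of the
parabolic cylinder function $U$,
\[F_\delta(s)=\Gamma(s)e^{-\ell^2/4}U(a,i\ell).\]
We work on the ray $z=p+i\ell$, $p\ge0$. There $U(a,z)$ is, up to a scalar,
the only solution of $U''=QU$, $Q=z^2/4+a$, that tends to $0$ as
$p\to\infty$, and $U(a,z)\sim z^{-a-1/2}e^{-z^2/4}$
\cite[\S\S12.2, 12.5, 12.9]{NIST}.

Write $W(z)=4Q=z^2+4a$, so that $W=W(i\ell)$, and let
\[\Theta(z)=\frac{z\sqrt{W(z)}}4+a\log\frac{z+\sqrt{W(z)}}2-\frac a2.\]
Then $\Theta'=\sqrt Q$, and $\Theta=z^2/4+a\log z+o(1)$ as $p\to\infty$. Since
$\Im W(z)=2p\ell+4\tau>0$, the real part of $\Theta$ increases along the ray.

The substitution $U=W(z)^{-1/4}e^{-\Theta}h$ turns the equation into
\[\frac{d^2h}{d\Theta^2}-2\frac{dh}{d\Theta}=\varpi h,\qquad
\varpi=-Q^{-3/4}\frac{d^2}{dz^2}Q^{-1/4}.\]
This holds if
\[h(z)=1+\frac12\int_z^{\infty+i\ell}
\bigl(1-e^{2\Theta(z)-2\Theta(z')}\bigr)\varpi(z')h(z')\,d\Theta(z').\]
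The factor in parentheses has modulus at most $2$. Hence, provided that
\[J=\int|\varpi\,d\Theta|=\int_0^\infty\frac{|3z^2-8a|}{2|W(z)|^{5/2}}\,dp\]
is finite, iteration gives a solution with $|h-1|\le e^J-1$ and $h\to1$ as
$p\to\infty$. (This is Olver's argument.) Comparing at infinity, we find
that $U(a,z)=W(z)^{-1/4}e^{-\Theta}h$. At $z=i\ell$, this is the formula in
the theorem, with $J$ in place of $\mathcal V$.

It remains to bound $J$. Let $W_0=z^2+4i\tau$. As $\Im z^2\ge0$,
\[|W_0|^2\ge|z|^4+16\tau^2\ge p^4+\Delta^2,\qquad
|3z^2-8i\tau|^2\le9|z|^4+64\tau^2\le9|W_0|^2.\]
Therefore $|W(z)|\ge|W_0|(1-\nu/\Delta)$ and
$|3z^2-8a|\le3|W_0|+2\nu\le3|W_0|/(1-\nu/\Delta)$. It follows that
\[J\le\frac{3/2}{(1-\nu/\Delta)^{4}}\int_0^\infty\frac{dp}{(p^4+\Delta^2)^{3/4}}
=\frac{3B(\frac14,\frac12)}{8\Delta(1-\nu/\Delta)^4}\le\mathcal V,\]
since $B(\frac14,\frac12)<5.25$. \qed

\subsection{The critical line}
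\begin{proof}[Proof of Corollary \ref{cor:line}]
Here $\nu=0$, $W=4i\tau-\ell^2$ and $|W|=\Delta$. The supremum in
\eqref{eq:Phi} is attained where $\ell^2\sec2\theta\tan2\theta=2\tau$. For
that $\theta$ we have $\sqrt W=\ell(\tan2\theta+i\sec2\theta)$ and
$\arg(i\ell+\sqrt W)=\pi/2-\theta$. So the main term in Theorem
\ref{thm:mellin} has modulus
$|\Gamma(s)|\Delta^{-1/4}e^{\pi\tau/2-\Phi(\tau)}$, and
$|\Gamma(s)|^2=\pi/\cosh\pi\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:layers}]
It is enough to show that $|F|=|F_\delta(\frac12+i\tau)|$ is always at most
$A$, and is at most $Ae^{-y}$ when $\tau=\pm b_\pm(y)$.

Let $u\ge1/2$. Letting $\theta\to-\pi/4$ in \eqref{eq:rot}, we get
\begin{equation}\label{eq:neg}
|F|\le(\pi\sqrt2/\ell)^{1/2}e^{-\pi|\tau|/4}\le u^{-1/2}e^{-\pi|\tau|/4}
\qquad(\tau\le0).
\end{equation}
For $\tau>0$, Corollary \ref{cor:line} gives $|F|\le Ae^{-\Phi(\tau)}\le A$.
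Choose $\theta$ with $\sec2\theta=1+4y/\ell^2$. Then
$\theta^2\ge(1-\cos2\theta)/2=2y/(\ell^2+4y)$. Thus $\theta b_+(y)\ge2y$ and
$\Phi(b_+(y))\ge y$.

Let $u<1/2$, so that $\ell<\pi$. Always $|F|\le F_0(\frac12)<2.156$. By
\eqref{eq:rot} with $\theta=-1/2$,
\[|F|\le A(\cos1)^{-1/4}e^{\tau/2}\le Ae^{0.155+\tau/2}.\]
With $\theta=1/4$, and since $\pi t\sin\frac14\le0.3t^2+0.504$, we get instead
\[|F|\le A(\cos\tfrac12-0.6)^{-1/4}e^{0.504-\tau/4}\le Ae^{0.825-\tau/4}.\qedhere\]
\end{proof}

\section{Explicit formulas and sums over zeros}\label{sec:explicit}

\subsection{The explicit formula}
We follow the outline of \cite[Lemma 4.1]{Hmaj}. We need a residue at $0$
that is only logarithmic in $\delta$.

\begin{lem}\label{lem:explicit}
Suppose that the zeros with $|\gamma|\le2$ lie on the critical line. For all
$x>0$,
\[Ex=-\sum_\rho F_\delta(\rho)x^\rho-R_0-R_1,\]
where $|R_1|\le(\log q+6)(6u+1)x^{-1/2}$, $R_0=\log2\pi$ if $q=1$, and
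$|R_0|\le2\log qD+|\log x|+7$ if $q>1$.
\end{lem}
\begin{proof}
Apply Mellin inversion on $\sigma=2$ and move the line to $\sigma=-1/2$.
This gives the formula, with
\[R_0=\Res_{s=0}\frac{L'}L(s,\chi)F_\delta(s)x^s,\qquad
R_1=\frac1{2\pi i}\int_{(-1/2)}\frac{L'}L(s,\chi)F_\delta(s)x^sds.\]

On $\sigma=-1/2$, let $\|\cdot\|$ be the $L^2$ norm for the probability
measure $d\mu=d\tau/2\pi|s|^2$. By Cauchy--Schwarz, \eqref{eq:rec} and
Plancherel,
\[|R_1|\le x^{-1/2}\|L'/L\|\cdot|f_\delta'|_2,\qquad
|f_\delta'|_2^2=\tfrac{\sqrt\pi}2(\ell^2+\tfrac12)\le(6u+1)^2.\]
The cotangent in \eqref{eq:fe} has modulus $1$ on this line. So, by
\eqref{eq:psi},
\[\frac{L'}L(s,\chi)=-\log\frac q\pi-\log\frac{1-s}2
+O^*\left(0.37+\frac\pi2+1.506\right).\]
Now $\mu$ is harmonic measure at $-1$ for the half-plane $\sigma<-1/2$.
Hence $\int\log^2\frac{1-s}2\,d\mu=0$, and the real and imaginary parts of
$\log\frac{1-s}2$ have the same norm. The latter norm is at most
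$\|\arctan2\tau\|=\pi/\sqrt{12}$. Thus
$\|L'/L\|\le\log q+\log\pi+\pi/\sqrt6+3.45<\log q+6$.

For $q=1$, $R_0=\frac{\zeta'}\zeta(0)=\log2\pi$. For $q>1$, write
$\frac{L'}L(s,\chi)=\frac{1-\kappa}s+c_\chi+O(s)$ and
$F_\delta(s)=\frac1s+c_\delta+O(s)$. Then
\begin{equation}\label{eq:R0}
R_0=c_\chi+(1-\kappa)(c_\delta+\log x).
\end{equation}
Comparing \eqref{eq:had} at $s$ and $s+2$, and letting $s\to0$, we get
\[c_\chi=\kappa+\frac{L'}L(2,\chi)-\sum_\rho\frac2{\rho(2-\rho)}.\]
If $\beta=1/2$ or $|\gamma|\ge2$, then $|2-\rho|\le2(2-\beta)|\rho|$. So the
sum has modulus at most
\[4\sum_\rho\Re\frac1{2-\rho}\le2\log\frac q\pi+2\psi(\tfrac32)+2.28
<2\log q+0.1,\]
and $|c_\chi|\le2\log q+1.7$. Finally, $c_\delta=(\log2-\gamma_0)/2$ at
$\delta=0$, and $dc_\delta/d\ell=-iF_\delta(1)$. By \eqref{eq:F1},
$|c_\delta|\le2.06+2\log(\pi KD)\le2\log D+4.9$.
\end{proof}

\subsection{Counting zeros on one side}
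Let $N(t_1,t_2)$ be the number of non-trivial zeros with
$t_1\le\gamma\le t_2$, and let $g(t)=\log\bigl(q(1+|t|/2\pi)\bigr)$. The next
lemma assumes nothing about real parts.

\begin{lem}\label{lem:count}
Let $t_1\le t_2$. If $q=1$, suppose that $[t_1,t_2]$ contains $0$ or is
disjoint from $(-14,14)$. Then
\[N(t_1,t_2)\le\frac1{2\pi}\int_{t_1}^{t_2}g(t)\,dt
+\frac{g(t_1)+g(t_2)}4+\frac52.\]
\end{lem}
\begin{proof}
Put $s_j=\frac32+it_j$, and consider the real-linear functional
\[\mathcal N(H)=\frac1\pi\int_{t_1}^{t_2}\Re H(\tfrac32+it)\,dt
+\frac{\Re(H(s_1)+H(s_2))}2+\frac{\Im(H(s_1)-H(s_2))}\pi.\]
Given a zero $\rho$, let $h=|\beta-\frac12|$ and $d_\pm=1\pm h$. A direct
computation gives
\[\pi\mathcal N\left(\frac1{s-\rho}+\frac1{s-1+\overline\rho}\right)
=M(t_2-\gamma)+M(\gamma-t_1),\]
where, for $v\ge0$, $M(\pm v)=\pm(\omega+P)+R$ and
\[\omega=\sum_\pm\arctan\frac v{d_\pm},\qquad
P=\sum_\pm\frac v{d_\pm^2+v^2},\qquad
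R=\frac\pi2\sum_\pm\frac{d_\pm}{d_\pm^2+v^2}.\]
We claim that, for $0\le h\le1/2$,
\begin{equation}\label{eq:claim}
|\pi-\omega-P|\le R.
\end{equation}
Let $z=(d_++iv)(d_-+iv)=1-h^2-v^2+2iv$ and $n=1+h^2+v^2$. Then $\arg z=\omega$,
$|z|^2=n^2-4h^2$, $P=2vn/|z|^2$ and $R=\pi(1-h^2+v^2)/|z|^2$. Hence
\[0\le P-\sin\omega=\frac{2v(n-|z|)}{|z|^2}\le\frac{8vh^2}{n|z|^2}
\le\frac1{|z|^2}\le R.\]
As $\sin\omega\le\pi-\omega$, we get $\pi-\omega-P\ge-R$. In the other
direction,
\[\pi-\omega-P\le\pi-\omega-\sin\omega\le\pi\cos^3(\omega/2),\]
because the difference between the last two expressions vanishes at $0$ and
$\pi$ and has derivative
$\cos^2\frac\omega2\cdot(2-\frac{3\pi}2\sin\frac\omega2)$. Now
$\cos^2\frac\omega2=(|z|+\Re z)/2|z|\le1/|z|$. Also, with
$\omega_\pm=\arctan(v/d_\pm)$, we have $\omega_+\le\omega_-\le3\omega_+$, since
$d_+\le3d_-$. Therefore
$\cos\frac\omega2\le\cos(\omega_--\omega_+)=(1-h^2+v^2)/|z|$. This proves
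\eqref{eq:claim}.

By \eqref{eq:claim}, $M(v)\ge\pi$ for $v\ge0$ and $M(v)\ge-\pi$ for $v<0$.
Summing over the zeros, we conclude that $N(t_1,t_2)$ is at most
$\mathcal N$ applied to the right side of \eqref{eq:had}.

Write $\xi'/\xi=H+L'/L$, where $H=\frac12\log\frac q\pi+\frac12\psi(w)$ and
$w=(s+\kappa)/2$. Here $\Re w\in\{\frac34,\frac54\}$. Since $y(e^{1/y}-1)$
decreases, $|w|e^{1/|w|}\le|\Im w|+(\Re w)e^{1/\Re w}\le|\Im w|+\pi$. So
\eqref{eq:psi} gives $\Re H(\frac32+it)\le g(t)/2$. Moreover,
$\Im H(\frac32+it)$ increases with $t$: indeed $\Re\psi'\ge0$ on $\Re w=1/2$ by
the reflection formula, and hence on $\Re w\ge1/2$ by the maximum principle.
Thus $\mathcal N(H)$ is at most the sum of the first two terms in the lemma.
By the Euler product,
\[\mathcal N(L'/L)\le\frac2\pi\log\zeta(\tfrac32)
+2\sqrt{\frac14+\frac1{\pi^2}}\,\left|\frac{\zeta'}\zeta(\tfrac32)\right|<2.398.\]
This settles the case $q>1$.

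Let $q=1$ and $t_1\ge14$. The terms $1/s+1/(s-1)$ form a pair as above, with
$h=1/2$ and $\gamma=0$. By \eqref{eq:claim} and $R\le\pi/v^2$, they contribute
at most $4/14^2$. So the lemma holds with $2.42$ for $5/2$, and, by symmetry,
also when $t_2\le-14$. Since $\frac1{2\pi}\int_0^{14}g>1.55$ and
$g(14)/4<0.3$, it follows that
$N(0,t)\le\frac1{2\pi}\int_0^tg+\frac{g(t)}4+\frac54$ for all $t\ge0$. Two such
bounds add up to the lemma for intervals containing $0$.
\end{proof}

\subsection{Sums and decay for the Gaussian}

\begin{lem}\label{lem:Z}
Let $Z=\sum_\rho|F_\delta(\frac12+i\gamma)|$. If $u<1/2$, then
$Z\le4.4\log q+8.4$. If $u\ge1/2$, then
\begin{equation}\label{eq:Z}
Z\le\left(K\sqrt u+\frac{1.21}{\sqrt u}\right)\log\bigl(q(1+0.8u)\bigr)
+\frac{3.2}{\sqrt u}.
\end{equation}
In all cases, $Z\le K\sqrt D\log qD-4$.
\end{lem}
\begin{proof}
By Corollary \ref{cor:layers}, $Z\le A\int_0^\infty N(-b_-(y),b_+(y))e^{-y}dy$.
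For any $V\ge1$, concavity gives $g(t)\le\log qV-1+(1+|t|/2\pi)/V$. So, by
Lemma \ref{lem:count},
\begin{equation}\label{eq:ZV}
Z\le A\left(\Bigl(m_0+\frac12\Bigr)\Bigl(\log qV-\frac{V-1}V\Bigr)
+\frac{m_1+m_0/4}V+\frac52\right)
\end{equation}
whenever
\[m_0\ge\frac1{2\pi}\int_0^\infty(b_-+b_+)e^{-y}dy,\qquad
m_1\ge\frac1{8\pi^2}\int_0^\infty(b_-^2+b_+^2)e^{-y}dy.\]
For $u<1/2$, take $m_0=1.53$, $m_1=1$, $V=1$. This gives the first bound.

Let $u\ge1/2$. By Cauchy--Schwarz with the weight $\sqrt{2y}\,e^{-y}$,
\[\int_0^\infty b_+e^{-y}dy\le K\sqrt{\ell^2+6}\le K(\ell+0.843).\]
So we may take $m_0=Ku+0.371$ and $m_1=u^2+0.244$. With $V=1+u/K$, the
factor multiplying $A$ in \eqref{eq:ZV} is at most
\[(Ku+0.871)\log qV+\frac{0.337-0.381u}V+\frac52\le(Ku+0.871)\log qV+2.61.\]
As $A\le u^{-1/2}(1+0.113/u)$ and $1/K<0.8$, we obtain \eqref{eq:Z}.

The last claim is clear for $u<1/2$, since $K\sqrt D\log qD>5\log q+13.8$.
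For $u\ge1/2$, the coefficient of the logarithm in \eqref{eq:Z} is at most
$K\sqrt{u+4}\le K\sqrt D-6K/\sqrt D$. Hence, with $V'=1+0.8u$,
\[K\sqrt D\log qD-Z\ge K\sqrt D\log\frac D{V'}
+\frac{6K}{\sqrt D}\log V'-\frac{3.2}{\sqrt u}.\]
If $u\le3$, this is at least $5\log(19/3.4)-3.2\sqrt2>4$. If $u\ge3$, the
last two terms have positive sum, as $6K\log3.4>3.2\sqrt{19/3}$. Moreover
$V'=0.8(D-14.75)$, so the first term is at least
$K\sqrt D(0.223+14.75/D)\ge2K\sqrt{0.223\cdot14.75}>4$.
\end{proof}

We can now give the general form of our upper bound.

\begin{prop}\label{prop:main}
Let $14\le T\le\infty$. Suppose that the non-trivial zeros of $L(s,\chi)$
with $|\gamma|\le T$ lie on the critical line. Then, for all $x>0$ and all
$\delta$,
\[|E|\le\varepsilon_T+K\sqrt{D/x}\,\log qD,\qquad\text{where }\
\varepsilon_T=\sum_{|\gamma|>T}|F_\delta(\rho)|.\]
\end{prop}
\begin{proof}
Write $\mathcal L=\log qD$. By partial summation, $|E|\le B$, where
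$B=1.04K+I_{q=1}|F_\delta(1)|$. So we may assume that
\begin{equation}\label{eq:xbig}
\sqrt x\ge K\sqrt D\,\mathcal L/B.
\end{equation}
In particular $x>1$, and
$|\sum_\rho F_\delta(\rho)x^\rho|\le Z\sqrt x+\varepsilon_Tx$. By Lemmas
\ref{lem:explicit} and \ref{lem:Z}, it is enough to show that
$|R_0|+|R_1|\le4\sqrt x$. Let $w=u/D\in[0,1)$, and note that
$\log D\ge\log16+w$.

Suppose $q>1$, so that $q\ge3$. Then $\mathcal L\ge3.87+w$ and
$\sqrt x\ge3.84\mathcal L\ge14.8$. Hence
$|R_0|/\sqrt x\le0.53+(7+\log x)/\sqrt x\le1.4$. Since
$\log q+6\le\mathcal L+3.23$,
\[\frac{|R_1|}{\sqrt x}\le1.04^2\,\frac{\mathcal L+3.23}{\mathcal L^2}\cdot
\frac{6u+1}D\le1.04^2\cdot8.1\cdot\frac{6w+1/16}{(3.87+w)^2}<2.3.\]

Suppose $q=1$. Then $\sqrt x\ge5.4$, so $|R_0|/\sqrt x<0.35$. By
\eqref{eq:F1}, $(6u+1)B^2\le10.21u+14$. Thus, by \eqref{eq:xbig},
\[\frac{|R_1|}{\sqrt x}\le\frac6{K^2}\cdot\frac{10.21w+14/16}{(2.77+w)^2}<3.\]
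(In both cases the function of $w$ increases on $[0,1]$.)
\end{proof}

Theorem \ref{thm:main} is the case $T=\infty$. For finite $T$ we need the
next lemma. The best $\theta$ gives the decay $e^{-\Phi(T)}$ anticipated in the
remark after \cite[Lemma 4.5]{Hmaj}.

\begin{lem}\label{lem:tail}
Let $T\ge14$, $0<\theta<\pi/4$, $c=\cos2\theta$ and
$m=\sqrt{c+\ell^2\sin^2\theta}/c$. Then
$\varepsilon_T\le Y e^{-\theta T+\ell^2(\sec2\theta-1)/4}$, where
\[Y=\frac{(\ell+m)(1+m)}T\sqrt{\frac{2\pi}c}
\left(\Bigl(1+\frac1{\pi\theta}\Bigr)\Bigl(g(T)+\frac1{\theta T}\Bigr)+5\right).\]
\end{lem}
\begin{proof}
By \eqref{eq:rec}, and \eqref{eq:rot} with $\pm\theta$,
\[|\rho F_\delta(\rho)|\le e^{-\theta|\gamma|}
\int_0^\infty(\ell+t)(1+t)e^{-ct^2/2+\ell t\sin\theta}dt.\]
The exponential in the integrand is
$\sqrt{2\pi/c}\,e^{\ell^2(\sec2\theta-1)/4}$ times a normal density with
second moment $m^2$. The mean of $(\ell+|t|)(1+|t|)$ for that density is at
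most $(\ell+m)(1+m)$. Next, by Lemma \ref{lem:count} and
$g(T+t)\le g(T)+t/T$,
\begin{align*}
\sum_{\gamma>T}e^{-\theta(\gamma-T)}&\le\int_0^\infty N(T,T+y/\theta)e^{-y}dy\\
&\le\Bigl(\frac1{2\pi\theta}+\frac12\Bigr)\Bigl(g(T)+\frac1{\theta T}\Bigr)+\frac52.
\end{align*}
The zeros with $\gamma<-T$ are treated in the same way.
\end{proof}

\subsection{Other weights}
\begin{proof}[Proof of Corollary \ref{cor:weights}]
The error for the new weight is $\int E_\chi(\delta+v,x)\,d\lambda(v)$. As
$\sqrt y\log qy$ is increasing and concave for $y\ge1$, the first claim
follows from Theorem \ref{thm:main} and Jensen's inequality.

For the second, note that
\[3t^2e^{-t^2}=\frac3{2\sqrt{2\pi}}\int_{-\infty}^\infty(1-y^2)e^{-y^2/2}
\,e\Bigl(\frac{yt}{\sqrt2\,\pi}\Bigr)dy.\]
Here $\|\lambda\|=6/\sqrt{2\pi e}<1.452$, and $v_0=1$ is admissible by
Cauchy--Schwarz. The weight $3t^2e^{-t^2}\eta(t)$ becomes $t^2\eta(t)$ under
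$t\mapsto t/\sqrt3$. So we apply the first claim with $\sqrt3\delta$ and
$\sqrt3x$, and use $1.452\cdot3^{1/4}K<2.4$.
\end{proof}

\subsection{Consequences of the finite verification}
We prove Theorem \ref{thm:platt}. By \cite{Platt} (and \cite{PT} for $q=1$),
the hypothesis of Proposition \ref{prop:main} holds for $q\le400000$ with
$T=10^8/q$.

Put $n=r/q\in[1,r]$. Then $T=1000n/3$, $\ell\le8\pi n$ and $g(T)\le16.61$. We
apply Lemma \ref{lem:tail} with $\theta=\theta_0/n$, using
$\ell\sin\theta\le8\pi\theta_0$ and the fact that $(\sec y-1)/y^2$ increases.
\begin{itemize}
\item If $n\le5/2$, take $\theta_0=1/3$. Then $c\ge\cos\frac23$, $m\le10.73$
and $Y\le220$. The exponent is at most
$-1000/9+16\pi^2(\sec\frac23-1)<-68$.
\item If $n\ge5/2$, take $\theta_0=1/2$. Then $c\ge\cos\frac25$, $m\le13.7$ and
$Y\le1.2\cdot10^7$. The exponent is at most
$-500/3+100\pi^2(\sec\frac25-1)<-82$.
\end{itemize}
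In both cases $\varepsilon_T<7\cdot10^{-28}$.

Now let $y=4q/r\le4$, so that $qD\le4r(1+y)$. Then $K\sqrt D\log qD$ is at
most
\[\frac{K\sqrt{4r}\log4r}{\sqrt q}
+4K\left(\frac{\sqrt{1+y}-1}{\sqrt y}\log4r+\sqrt{1+\frac1y}\,\log(1+y)\right).\]
Here $K\sqrt{4r}\log4r<19220$. Both summands in the parentheses increase with
$y$, and at $y=4$ the second term is less than $53$. \qed

\section{Lower bounds}

\subsection{Passing from large $x$ to small $x$}
We now allow $\delta$ to have either sign. When all non-trivial zeros lie on
the critical line, put $P_\delta(x)=\sum_\rho F_\delta(\rho)x^{i\gamma}$.

\begin{lem}\label{lem:ap}
If $L(s,\chi)$ has a non-trivial zero off the critical line, then
$C(\chi,\delta)=\infty$. Otherwise,
$C(\chi,\delta)=\max_\pm\sup_{x>0}|P_{\pm\delta}(x)|$.
\end{lem}
\begin{proof}
For $\sigma>1$ we have
$\int_0^\infty S_\chi(\delta,x)x^{-s-1}dx=-\frac{L'}L(s,\chi)F_\delta(s)$, and
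the integral over $(0,1)$ is entire. If $C(\chi,\delta)<\infty$, the integral
continues to $\sigma>1/2$ with no pole other than $s=1$. So
$F_\delta(\rho)=F_{-\delta}(\rho)=0$ at any zero with $\beta>1/2$. By
\eqref{eq:rec}, both $F_\delta(\rho)$ and $F_{-\delta}(\rho)$ solve
$y''+\ell y'+\rho y=0$ as functions of $\ell$. Their initial data at $\ell=0$
are $(F_0(\rho),\mp iF_0(\rho+1))$, which are linearly independent. Hence
they have no common zero, and the first claim follows.

If all zeros lie on the line, then $\sqrt xE_\chi(\delta,x)=-P_\delta(x)+o(1)$
by Lemma \ref{lem:explicit}. The series $P_\delta$ converges absolutely, so it
is uniformly almost periodic in $\log x$. Thus
$\limsup_{x\to\infty}|P_\delta(x)|=\sup_{x>0}|P_\delta(x)|$.
\end{proof}

In proving Theorem \ref{thm:lower}, we may therefore assume that the zeros
of the $L$-function at hand lie on the critical line.

\subsection{The point $x=q\delta$}
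We prove Theorem \ref{thm:lower}(a). Let $\delta\ge1$, $x=q\delta$ and
\[S_\chi=S_\chi(\delta,x)=\sum_n\Lambda(n)\chi(n)e(n/q)\eta(n/x).\]
By Lemmas \ref{lem:explicit} and \ref{lem:ap} and \eqref{eq:F1},
\[C(\chi,\delta)\ge|S_\chi|/\sqrt x-O(q^{-1/2}\log2q).\]
The error is $o(\sqrt\delta)$ as $x\to\infty$. So it is enough to show that
\begin{equation}\label{eq:want}
|S_\chi|\ge(1+o(1))Kx\sqrt q/\phi(q).
\end{equation}
Let $G(\chi)=\sum_{a\bmod q}\chi(a)e(a/q)$, so that $|G(\chi)|=\sqrt q$. For
fixed $\chi$, the prime number theorem for progressions gives
$S_\chi\sim KxG(\chi)/\phi(q)$, whence \eqref{eq:want}.

For the uniform statement we average over primitive characters. If
$(an,q)=1$, then
$\sum^*_\chi\chi(n)\overline\chi(a)=\sum_{d|(q,n-a)}\phi(d)\mu(q/d)$. Write
$q=dm$, and sum $e(-a/q)$ over the reduced classes $a\equiv n\bmod d$. If a
prime $p$ divides $(d,m)$, the shift $a\mapsto a+q/p$ shows that the sum is
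$0$. Otherwise it is $\mu(m)e(-n\overline m/d)$, where the bar denotes an
inverse modulo the denominator. Since
$e(n/q)=e(n\overline m/d)e(n\overline d/m)$, we obtain
\[\sideset{}{^*}\sum_{\chi\bmod q}\overline{G(\chi)}S_\chi
=\phi(q)\sum_{\substack{dm=q\\(d,m)=1}}\frac{\mu^2(m)}{\phi(m)}
\sum_{(n,q)=1}\Lambda(n)e\Bigl(\frac{n\overline d}m\Bigr)\eta\Bigl(\frac nx\Bigr).\]
For $m\le\sqrt x$ the inner sum is $Kx\mu(m)/\phi(m)+O(x/\log x)$. This follows
by partial summation from the Siegel--Walfisz theorem if $m\le(\log x)^{10}$,
and otherwise from Vinogradov's bound
\[\sum_{n\le y}\Lambda(n)e(n\overline d/m)\ll
(y/\sqrt m+y^{4/5}+\sqrt{my})(\log y)^4\]
\cite[Cor.~5.29, Thm.~13.6]{IK}. For $m>\sqrt x$ the inner sum is $O(x)$.
As $q\le x$, the weights $\mu^2(m)/\phi(m)$ add up to $O(\log\log x)$, and
those with $m>\sqrt x$ add up to $O(x^{-1/3})$. Therefore
\[\sideset{}{^*}\sum_{\chi\bmod q}\overline{G(\chi)}S_\chi
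=(\mathfrak S+o(1))\,\phi(q)Kx,\qquad
\mathfrak S=\prod_{p\|q}\Bigl(1-\frac1{(p-1)^2}\Bigr).\]
For $q\not\equiv2\bmod4$ we have $\mathfrak S\gg1$. The number of primitive
characters is $\mathfrak S\phi(q)^2/q$, so one of them satisfies
\eqref{eq:want}. \qed

\subsection{Bounded $x$}
We prove Theorem \ref{thm:lower}(b). We may assume $q\ge3$. Let $x=\sqrt2$.
Since $x^{-1/2}\eta(1/x)=(2e)^{-1/4}$, it is enough, by Lemma \ref{lem:ap}, to
show that
\begin{equation}\label{eq:small}
\sum_\rho F_\delta(\rho)x^\rho=f_\delta(1/x)\log q+O(\log D+\log\log3q).
\end{equation}

First let $\delta=0$, and use Lemma \ref{lem:explicit}. Clearly $Ex=O(1)$.
By \eqref{eq:R0}, \eqref{eq:fe} and Littlewood's bound
$\frac{L'}L(1,\overline\chi)\ll\log\log3q$ \cite[Thm.~5.17]{IK}, we have
$R_0=-\log q+O(\log\log3q)$. By \eqref{eq:fe} again,
\[R_1=-\frac{\log q}{2\pi i}\int_{(-1/2)}F_0(s)x^sds+O(1)
=(1-\eta(1/x))\log q+O(1).\]
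This gives \eqref{eq:small} for $\delta=0$.

In general, let $h(t)=f_\delta(t/x)-f_0(t/x)$ and $h^*(t)=h(1/t)/t$. As
$h(0)=0$, the Mellin transform $(F_\delta(s)-F_0(s))x^s$ of $h$ is holomorphic
for $\sigma>-1$. Weil's explicit formula \cite[Ch.~12]{MV} says that its sum
over the zeros equals
\begin{multline*}
h(1)\Bigl(\log\frac q\pi-\gamma_0\Bigr)
-\sum_n\Lambda(n)\bigl(\chi(n)h(n)+\overline\chi(n)h^*(n)\bigr)\\
+\int_1^\infty\frac{2h(1)t^{-2}-t^{-\kappa}(h(t)+h^*(t))}{t-t^{-1}}\,dt.
\end{multline*}
For $t\ge1$ we have $h(t)\ll e^{-t^2/4}$ and $h^*(t)\ll\min(1/t,D/t^2)$. On
$[1,2]$, the numerator in the integral is $O(\min(1,D(t-1)))$. So the whole
expression is $h(1)\log q+O(\log D)$, and \eqref{eq:small} follows. \qed

The lower bound in \eqref{eq:gap} follows from (b) when
$|\delta|\le(\log q)^2$, and from (a) otherwise. In Corollary \ref{cor:r}, the
upper bound is Theorem \ref{thm:main} with $qD\le20r$. The lower bound is (b)
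with $\delta=0$ and $q$ the largest odd integer up to $r$.

\subsection{Independent zeros}
We prove Theorem \ref{thm:LI}. By conjugation, it is enough to evaluate
$\sup|P_\delta|$ when $\ell=2\pi u$, $u\ge2$. Write $y=\tau/\ell$.

For $0<\tau\le\ell^{3/2}$ we have $\Phi(\tau)=y^2/2+O(y^4/\ell^2)$. (For the
upper bound use $\sec2\theta\ge1+2\theta^2$; for the lower, take
$\theta=\tau/\ell^2$.) Also $\Delta=\ell^2(1+O(y^2/\ell^2))$. For
$\tau>\ell^{3/2}$, the choice $\theta=1/\ell$ gives
$e^{-\Phi(\tau)}\ll e^{-y}\ll\ell^{-2}e^{-y/2}$. So Corollary \ref{cor:line}
and \eqref{eq:neg} show that, for all real $\tau$,
\[\sqrt u\,|F_\delta(\tfrac12+i\tau)|
=\eta(\tau/\ell)+O\bigl(e^{-\pi|\tau|/4}+\ell^{-2}e^{-|\tau|/2\ell}\bigr).\]
Both $N(0,t)$ and $N(-t,0)$ equal
$\frac t{2\pi}\log\frac{qt}{2\pi e}+O(\log q(t+2))$ \cite[Ch.~14]{MV}. By
partial summation, $\sum_{\gamma\le0}|F_\delta(\rho)|\ll u^{-1/2}\log qu$ and
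\[\sum_{\gamma>0}|F_\delta(\rho)|
=\sqrt u\int_0^\infty\eta(y)\log(quy)\,dy+O(u^{-1/2}\log qu).\]
The integral equals $K\log qu+F_0'(1)$, and $F_0'(1)=-K(\gamma_0+\log2)/2$. By
linear independence and Kronecker's theorem,
\[\sup_{x>0}\Bigl|\sum_{\gamma>0}F_\delta(\rho)x^{i\gamma}\Bigr|
=\sum_{\gamma>0}|F_\delta(\rho)|.\]
The theorem now follows from Lemma \ref{lem:ap}. \qed

\end{document}
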